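\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{nono-theorem}{Theorem}

\numberwithin{equation}{section}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Uh}{\widehat{U}}
\newcommand{\Yh}{\widehat{Y}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Dynamical difference equations and Casimir equations]{A short proof of the degeneration of trigonometric dynamical difference equations to trigonometric Casimir equations}
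\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balagovi\'c \cite{Ba} proved that Drinfeld's degeneration of the quantum loop algebra to the Yangian turns the dynamical difference equations of \cite{EV} into the trigonometric Casimir equations of \cite{TL}. We give a short proof. By computing one commutator and one determinant, we identify the constant factor of each difference operator with the exponential of a single element of the Yangian. The argument uses no reduction to $\mathfrak{sl}_2$ and applies to all coweights.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
Let $\g$ be a complex simple Lie algebra. Its \emph{quantum loop algebra} $U_qL\g$ degenerates to its \emph{Yangian} $Y_\hbar\g$ \cite{D,GM}, and Gautam and Toledano Laredo \cite{GTL1} lifted this degeneration to an isomorphism $\Phi$ between completions of the two algebras.

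Each algebra carries a system of equations in a dynamical variable $\lambda\in\h^*$, compatible with its qKZ equations. For $U_qL\g$ these are the trigonometric dynamical difference equations $f(\lambda+\kappa\mu)=\cA^\mu(\lambda)f(\lambda)$ of Etingof and Varchenko \cite{EV}. For $Y_\hbar\g$ they are the trigonometric Casimir equations of Toledano Laredo \cite{TL}, whose coefficients involve certain elements $\tau(\mu)$ of degree one. We give a new proof of the following theorem of Balagovi\'c \cite{Ba} (see Theorem \ref{main} and Corollaries \ref{limit} and \ref{gauge}). It is stated there for $\mu$ in the coroot lattice.

\begin{nono-theorem}
For every coweight $\mu$, and up to terms of degree at least two,
$$\Phi\big(\cA^\mu(\lambda/\hbar)\big)=1+\frac12\tau(\mu)+\hbar\sum_{\alpha>0}\frac{\pr{\alpha}{\mu}}{e^{-\pr{\lambda}{\alpha}}-1}\,x_\alpha^-x_\alpha^+ .$$
Consequently, the difference equations degenerate to the trigonometric Casimir equations.
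\end{nono-theorem}

For a fundamental coweight $\omega_i^\vee$, the difference operator is a product $L_i\,\mathbb{B}_i(\lambda)$. The second factor is easy to expand. The difficulty lies in the constant factor $L_i$, which involves a long product of $q$-exponentials. We never expand this product. By its definition, $L_i$ is fixed by three things: its action by conjugation, its classical limit, and its determinant. We check that $\exp\frac12\tau(\omega_i^\vee)$ agrees with it in all three, and obtain the exact formula
\begin{equation}\label{exact}
\Phi(L_i)=\exp\tfrac12\tau(\omega_i^\vee).
\end{equation}

\subsection{The context}
The proof in \cite{Ba} first writes $\cA^\mu$, for dominant $\mu$ in the coroot lattice and up to a scalar, as a word in the affine braid group. It then reduces the constant factor to the case of $\mathfrak{sl}_2$, expands the six $q$-exponentials of $\mathbb{S}_0\mathbb{S}_1$ to first order in the Yangian, and finally determines the scalars collected on the way. None of these steps is needed here. We do keep the expansion of the $\lambda$-dependent factor from \cite[\S6.3]{Ba}, and prove it again in Lemma \ref{B}.

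The closest precedent for \eqref{exact} is due to Gautam and Toledano Laredo. They expressed the quantum Weyl group action of the coroot lattice through the commuting loop generators, for $\mathfrak{sl}_2$ in \cite{GTL2}, and for all $\g$ and numerical $q$ in \cite{GTL3}. Formula \eqref{exact} is a Yangian counterpart of their formulas. The idea of recognizing a lattice operator by its commutation relations with the loop generators is also theirs. In \cite{GTL3} it is combined with a rank one reduction, a straightening identity, and a direct evaluation on a subspace.

What replaces these computations here is the comparison of determinants in Lemma \ref{det}. The normalization by determinants comes from \cite{EV}, and is used in \cite[\S6.1]{Ba} for a different purpose. The commutator \eqref{shift} goes back to Levendorskii \cite{Le1}. For the analogous difference equations of quiver varieties see \cite{OS}, and for their degeneration in affine type $A$ see \cite{Z}.

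\subsection{The roadmap of the paper}
Sections 2--4 collect definitions and standard facts, in the conventions of \cite{Ba}. Section 5 states the theorem and derives its consequences for the equations. The whole proof is in Section 6.

\section{Preliminaries}
Let $\h\subset\g$ be a Cartan subalgebra, $\mathbf{R}_+$ the positive roots, $\alpha_1,\ldots,\alpha_n$ the simple roots, $\theta$ the highest root, and $e_j,f_j,h_j$ the Chevalley generators. Normalize the invariant form so that $d_\alpha=\pr{\alpha}{\alpha}/2$ equals $1$ on short roots, and use it to identify $\h^*$ with $\h$. A root $\alpha$, viewed as an element of $\g$, is written $t_\alpha$. Put $h_\alpha=t_\alpha/d_\alpha$, $t_j=t_{\alpha_j}$, $d_j=d_{\alpha_j}$ and $d_0=d_\theta$. Choose $x_\alpha^\pm\in\g_{\pm\alpha}$ with $[x_\alpha^+,x_\alpha^-]=t_\alpha$.

The fundamental coweights $\omega_j^\vee$ form the basis dual to the simple roots. They span the coweight lattice $P^\vee$, which contains the coroot lattice $Q^\vee$. For $\mu\in\h$ and $\rho=\frac12\sum_{\alpha\in\mathbf{R}_+}\alpha$ we have
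\begin{equation}\label{dual}
\mu=\sum_j\pr{\omega_j^\vee}{\mu}\,t_j,\qquad \rho=\sum_j d_j\,\omega_j^\vee .
\end{equation}

The real affine roots are $\alpha+r\delta$, with $\alpha$ a root and $r\in\ZZ$, and $\alpha_0=\delta-\theta$. The translation $t^\mu$ in the extended affine Weyl group sends $\alpha+r\delta$ to $\alpha+(r-\pr{\alpha}{\mu})\delta$. Write $t^{\omega_i^\vee}=\pi_iw_i$, where $\pi_i$ permutes $\alpha_0,\ldots,\alpha_n$ and $w_i$ is a product of the simple reflections $s_0,\ldots,s_n$. The elements $w_i$ and $t^{\omega_i^\vee}$ make the same positive roots negative, namely those in
\begin{equation}\label{inv}
N_i=\{\alpha+r\delta \mid \alpha\in\mathbf{R}_+,\ 0\le r<\pr{\alpha}{\omega_i^\vee}\}.
\end{equation}
Fix a reduced expression $w_i=s_{j_1}\cdots s_{j_l}$. The roots $\beta_p=s_{j_l}\cdots s_{j_{p+1}}(\alpha_{j_p})$, $1\le p\le l$, list $N_i$ without repetition. In particular,
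\begin{equation}\label{length}
l=|N_i|=2\pr{\rho}{\omega_i^\vee}.
\end{equation}

Finally, $\hbar$ is a formal variable, $q=e^{\hbar/2}$, $q_\alpha=q^{d_\alpha}$, $q_j=q^{d_j}$ and $[m]_q=(q^m-q^{-m})/(q-q^{-1})$.

\section{Quantum loop algebras and the dynamical difference equations}

\subsection{The two sets of generators}
Let $U=U_qL\g$ be the quantum loop algebra over $\CC[[\hbar]]$, so that $U/\hbar U=U\g[z,z^{-1}]$. Its Kac--Moody generators are $\cE_j,\cF_j,\cH_j$, $0\le j\le n$, where $\cH_j=h_j$ for $j\neq0$ and $\cH_0=-h_\theta$. It is topologically graded by the affine root lattice, with $\deg\cE_j=\alpha_j=-\deg\cF_j$.

Let $T_0,\ldots,T_n$ be Lusztig's automorphisms of $U$, in the form used by Beck \cite[\S1.3]{Be}. Each $T_j$ acts on degrees by $s_j$, and reduces modulo $\hbar$ to an automorphism of the Lie algebra $\g[z,z^{-1}]$. Let $T_{\pi_i}$ permute the generators according to $\pi_i$, and put $T_{w_i}=T_{j_1}\cdots T_{j_l}$ and $T_{\omega_i^\vee}=T_{\pi_i}T_{w_i}$. The automorphisms $T_{\omega_i^\vee}$ commute with each other, and $T_{\omega_i^\vee}$ fixes $\cE_j$ and $\cF_j$ for $j\ne0,i$ \cite[\S\S1.2--1.3, 3.2]{Be}.

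Choose signs $o(j)=\pm1$, opposite on adjacent vertices of the Dynkin diagram of $\g$. The loop generators are \cite[\S\S4.6--4.7]{Be}
$$E_{j,k}=o(j)^k\,T_{\omega_j^\vee}^{-k}(\cE_j),\qquad F_{j,k}=o(j)^k\,T_{\omega_j^\vee}^{k}(\cF_j)\qquad(1\le j\le n,\ k\in\ZZ).$$
They reduce to $e_jz^k$ and $f_jz^k$ modulo $\hbar$, so they generate $U$ topologically. By the facts just recalled,
\begin{equation}\label{beck}
T_{\omega_i^\vee}(E_{j,k})=\pm E_{j,k-\delta_{ij}},\qquad T_{\omega_i^\vee}(F_{j,k})=\pm F_{j,k+\delta_{ij}}.
\end{equation}

\subsection{The completion and its modules}
Let $\cJ$ be the kernel of the map $U\to U\g$ which sets $\hbar=0$ and $z=1$, and let $\Uh=\varprojlim U/\cJ^m$. For $\mu\in P^\vee$, the loop $z^{-\mu}=\exp(-\mu\otimes\log z)$ is an element of $\Uh/\hbar\Uh$.

Call a $U$-module $V$ \emph{finite} if it is free of finite rank over $\CC[[\hbar]]$ and $\cJ V\subseteq\hbar V$. The trivial module is an example. A finite module is a $\Uh$-module, and is a direct sum of finitely many weight spaces with integral weights.

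\subsection{Dynamical Weyl group}
On a finite module, the quantum Weyl group operators are given by \cite{S}
\begin{equation}\label{S}
\mathbb{S}_j=\exp_{q_j^{-1}}(q_j^{-1}\cE_jq_j^{-\cH_j})\,\exp_{q_j^{-1}}(-\cF_j)\,\exp_{q_j^{-1}}(q_j\cE_jq_j^{\cH_j})\;q_j^{\cH_j(\cH_j+1)/2},
\end{equation}
where $\exp_v(x)=\sum_{m\geq0} v^{m(m-1)/2}x^m/[m]_v!$. Conjugation by $A_j^+=(-1)^{\cH_j}\mathbb{S}_j$ implements $T_j$. Put $A^+_{w_i}=A^+_{j_1}\cdots A^+_{j_l}$.

Fix a level $\kappa\in\CC^\times$. The dynamical Weyl group operator attached to $w_i$ in \cite{EV} is, in the form recalled in \cite[\S3.9]{Ba},
$$\cA_{w_i}(\lambda)=A^+_{w_i}\,\mathbb{B}_i(\lambda),\qquad \mathbb{B}_i(\lambda)=b_{\beta_1}(\lambda)\cdots b_{\beta_l}(\lambda).$$
Here, for $\beta=\beta_p=\alpha+r\delta$, we set $\cE_\beta=T_{j_l}^{-1}\cdots T_{j_{p+1}}^{-1}(\cE_{j_p})$, define $\cF_\beta$ in the same way, and put
\begin{equation}\label{b}
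b_\beta(\lambda)=\sum_{k\ge0}\frac{\cF_\beta^k\cE_\beta^k}{[k]_{q_\alpha}!}\prod_{s=1}^k\frac{q_\alpha^{-m-2}}{[m-h_\alpha-s+1]_{q_\alpha}},\qquad m=\frac{h_\alpha}{2}-1-\frac{\pr{\lambda}{\alpha}+r\kappa}{d_\alpha}.
\end{equation}

\subsection{Operators $\Pi_i^q$}\label{Pi}
At $q=1$, let $\Pi_i=z^{-\omega_i^\vee}(A_{w_i}^+)^{-1}$. Conjugation by $\Pi_i$ moves root spaces by $t^{\omega_i^\vee}w_i^{-1}=\pi_i$. It therefore equals $T_{\pi_i}\circ\chi_i$, where $\chi_i$ rescales homogeneous elements by a $\CC^\times$-valued character of the affine root lattice. The same formula $\xi_i=T_{\pi_i}\circ\chi_i$ defines an automorphism of $U$.

The operator $\Pi_i^q$ is defined to be the deformation of $\Pi_i$ which implements $\xi_i$ and whose determinant at $z=1$ is independent of $q$; see \cite[Proposition 61]{EV} and \cite[\S3.10]{Ba}. In terms of $L_i=\Pi_i^qA^+_{w_i}$, these conditions read:
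\begin{enumerate}
\item[(L1)] $L_i\,a\,L_i^{-1}=\xi_iT_{w_i}(a)$ for all $a\in U$;
\item[(L2)] $L_i\equiv z^{-\omega_i^\vee}\pmod\hbar$;
\item[(L3)] $\det_V(L_i)/\det_V(A^+_{w_i})$ is independent of $\hbar$, for every finite module $V$.
\end{enumerate}
As in \cite{Ba}, we work with universal operators, so $L_i$ is an element of $\Uh$. We do not assume that such an element exists or is unique: both facts are proved in Proposition \ref{L}. That proposition also shows that imposing the conditions on a single module with only scalar endomorphisms gives the same operator.

\subsection{The difference equations}
Put
$$\cA_i(\lambda)=\Pi_i^q\,\cA_{w_i}(\lambda)=L_i\,\mathbb{B}_i(\lambda).$$
The trigonometric dynamical difference equations are $f(\lambda+\kappa\omega_i^\vee)=\cA_i(\lambda)f(\lambda)$, $1\le i\le n$. Iterating them gives $f(\lambda+\kappa\mu)=\cA^\mu(\lambda)f(\lambda)$ for $\mu\in P^\vee$, where $\cA^0=1$ and
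\begin{equation}\label{Amu}
\begin{aligned}
\cA^{\mu+\omega_i^\vee}(\lambda)&=\cA^\mu(\lambda+\kappa\omega_i^\vee)\,\cA_i(\lambda),\\
\cA^{\mu-\omega_i^\vee}(\lambda)&=\cA^\mu(\lambda-\kappa\omega_i^\vee)\,\cA_i(\lambda-\kappa\omega_i^\vee)^{-1}.
\end{aligned}
\end{equation}
The result does not depend on the order of the steps \cite{EV}; our proof applies to any order. In \cite{Ba} this operator is written $\cA^\mu(\mathbf{z},\lambda)$. The parameters $\mathbf{z}$ belong to the loop representations in which it is evaluated, and we omit them.

\section{Yangians and the trigonometric Casimir equations}

\subsection{The Yangian}
The Yangian $Y=Y_\hbar\g$ is a graded $\CC[\hbar]$-algebra with $\deg\hbar=1$, generated by elements $X^\pm_{j,r}$ and $T_{j,r}$ of degree $r$ ($1\le j\le n$, $r\ge0$). It contains $\g$, with $X_{j,0}^\pm=x_{\alpha_j}^\pm$ and $T_{j,0}=t_j$. Modulo $\hbar$ it becomes $U\g[u]$, with $X^\pm_{j,r}\equiv x^\pm_{\alpha_j}u^r$ and $T_{j,r}\equiv t_ju^r$. Of its defining relations we need only
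\begin{gather}
[T_{i,r},T_{j,s}]=0,\qquad [t_i,X^\pm_{j,s}]=\pm\pr{\alpha_i}{\alpha_j}X^\pm_{j,s},\qquad [X^+_{j,1},X^-_{j,0}]=T_{j,1},\label{Y1}\\
[T_{i,1},X^\pm_{j,s}]-[t_i,X^\pm_{j,s+1}]=\pm\tfrac\hbar2\pr{\alpha_i}{\alpha_j}\,(t_iX^\pm_{j,s}+X^\pm_{j,s}t_i).\label{Y2}
\end{gather}
Let $\Yh$ be the completion of $Y$ by degree, and $\Yh_{\ge m}$ its ideal of terms of degree at least $m$.

The algebra $Y$ is free over $\CC[\hbar]$ \cite{Le2}, and the center of $U\g[u]$ is $\CC$ \cite[Proposition 2.12]{MNO}. By induction on the degree, a homogeneous central element of $Y$ is a complex multiple of a power of $\hbar$. Hence \emph{the center of $\Yh$ is $\CC[[\hbar]]$}.

\subsection{The Casimir equations}
For $\mu\in\h$, put
\begin{equation}\label{tau}
\tau(\mu)=-2\sum_{j=1}^n\pr{\omega_j^\vee}{\mu}\Big(T_{j,1}-\frac\hbar2\,t_j^2\Big)\in Y.
\end{equation}
This element is homogeneous of degree one. Let $Y_1\g$ be the specialization of $Y$ at $\hbar=1$, and $\tau_1(\mu)$ the image of $\tau(\mu)$ in it. Let $\Psi:\Yh\to Y_1\g[[\hbar]]$ be the homomorphism sending an element of degree $r$ to $\hbar^r$ times its specialization.

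With $K_\alpha=x_\alpha^+x_\alpha^-+x_\alpha^-x_\alpha^+$ and $b\in\CC^\times$, the trigonometric Casimir equations \cite{TL} for a function with values in a finite-dimensional $Y_1\g$-module are
\begin{equation}\label{Casimir}
d_\mu\varphi(\lambda)=\frac1b\Big(\tau_1(\mu)+\sum_{\alpha\in\mathbf{R}_+}\frac{\pr{\alpha}{\mu}}{e^{\pr{\lambda}{\alpha}}-1}K_\alpha\Big)\varphi(\lambda).
\end{equation}

\subsection{The degeneration}
Let $\sigma$ denote the shift $X^\pm_{j,r}\mapsto X^\pm_{j,r+1}$.

\begin{theorem}[\cite{GTL1}]\label{GTL}
There is an isomorphism of $\CC[[\hbar]]$-algebras $\Phi:\Uh\to\Yh$ which maps $\cJ^m$ into $\Yh_{\ge m}$ and induces Drinfeld's degeneration on the associated graded algebras. It is the identity on $\h$, it is the substitution $z=e^u$ modulo $\hbar$, and
\begin{equation}\label{Phi}
\Phi(E_{j,k})=\sum_{m\ge0}g_{j,m}\,e^{k\sigma}X^+_{j,m},\qquad \Phi(F_{j,k})=\sum_{m\ge0}g_{j,m}\,e^{k\sigma}X^-_{j,m}.
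\end{equation}
The coefficients $g_{j,m}$ do not depend on $k$, and lie in the completion of the commutative subalgebra generated by the $T_{i,r}$.
\end{theorem}

The explicit values of the $g_{j,m}$ will play no role.

\section{The main theorem}

\subsection{Statement}
From now on, $\lambda\in\h^*$ satisfies $e^{\pr{\lambda}{\alpha}}\ne1$ for all roots $\alpha$.

\begin{theorem}\label{main}
For every $\mu\in P^\vee$, and in particular for every $\mu\in Q^\vee$, the operator $\cA^\mu(\lambda/\hbar)$ lies in $\Uh$ and
$$\Phi\big(\cA^\mu(\lambda/\hbar)\big)\equiv1+\frac12\Big(\tau(\mu)+\hbar\sum_{\alpha\in\mathbf{R}_+}\frac{\pr{\alpha}{\mu}}{e^{-\pr{\lambda}{\alpha}}-1}\,2x_\alpha^-x_\alpha^+\Big)\pmod{\Yh_{\ge2}}.$$
\end{theorem}

\subsection{From difference equations to differential equations}
Put
$$D_\mu(\lambda)=\frac1{2\kappa}\Big(\tau_1(\mu)+\sum_{\alpha\in\mathbf{R}_+}\frac{\pr{\alpha}{\mu}}{e^{-\pr{\lambda}{\alpha}}-1}\,2x_\alpha^-x_\alpha^+\Big)\in Y_1\g.$$

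\begin{corollary}\label{limit}
The equation $f(\lambda+\kappa\mu)=\cA^\mu(\lambda)f(\lambda)$ degenerates to $d_\mu g=D_\mu(\lambda)g$, meaning that
$$\lim_{\hbar\to0}\frac{\Psi\Phi\big(\cA^\mu(\lambda/\hbar)\big)-1}{\hbar\kappa}=D_\mu(\lambda).$$
\end{corollary}
\begin{proof}
Applying $\Psi$ to Theorem \ref{main} gives $\Psi\Phi(\cA^\mu(\lambda/\hbar))=1+\hbar\kappa D_\mu(\lambda)+O(\hbar^2)$.
\end{proof}

\begin{corollary}\label{gauge}
Suppose $d_\mu g=D_\mu(\lambda)g$, and let $G(\lambda)$ be a local branch of $\prod_{\alpha\in\mathbf{R}_+}(e^{-\pr{\lambda}{\alpha}}-1)^{-t_\alpha/2\kappa}$. Then $G(\lambda)g(-\lambda)$ solves \eqref{Casimir} with $b=-2\kappa$.
\end{corollary}
\begin{proof}
The function $G$ commutes with $D_\mu$, which has weight zero. So $G(\lambda)g(-\lambda)$ solves the equation with coefficient $(d_\mu G)G^{-1}-D_\mu(-\lambda)$. Now use
$$(d_\mu G)G^{-1}=-\frac1{2\kappa}\sum_{\alpha\in\mathbf{R}_+}\frac{\pr{\alpha}{\mu}}{e^{\pr{\lambda}{\alpha}}-1}\,t_\alpha\qquad\text{and}\qquad t_\alpha+2x_\alpha^-x_\alpha^+=K_\alpha.\qedhere$$
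\end{proof}

\section{Proof of the main theorem}
We use $\Phi$ to identify $\Uh$ with $\Yh$. Fix $i$, and put
$$\Lambda=\exp\tfrac12\tau(\omega_i^\vee).$$
The series converges because $\tau(\omega_i^\vee)$ has degree one. We first show that $L_i=\Lambda$.

\subsection{Conjugation by $\Lambda$}

\begin{lemma}\label{conj}
The element $\Lambda$ satisfies \textup{(L1)} and \textup{(L2)}.
\end{lemma}
\begin{proof}
By \eqref{dual} and \eqref{tau}, $\frac12\tau(\omega_i^\vee)\equiv-\omega_i^\vee u$ modulo $\hbar$. Since $z=e^u$, this gives (L2).

By \eqref{Y1}, the right hand side of \eqref{Y2} is the commutator of $\frac\hbar2t_i^2$ with $X^\pm_{j,s}$. Hence, for all $a$ and $j$,
\begin{equation}\label{shift}
\big[T_{a,1}-\tfrac\hbar2t_a^2,\;X^\pm_{j,s}\big]=\pm\pr{\alpha_a}{\alpha_j}\,X^\pm_{j,s+1}.
\end{equation}
Together with \eqref{dual}, this shows that $[\frac12\tau(\omega_i^\vee),X^\pm_{j,s}]=\mp\delta_{ij}\,\sigma X^\pm_{j,s}$. Thus $\Lambda X^\pm_{j,s}\Lambda^{-1}=e^{\mp\delta_{ij}\sigma}X^\pm_{j,s}$. As $\Lambda$ commutes with the $g_{j,m}$, formula \eqref{Phi} gives
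\begin{equation}\label{AdL}
\Lambda E_{j,k}\Lambda^{-1}=E_{j,k-\delta_{ij}},\qquad \Lambda F_{j,k}\Lambda^{-1}=F_{j,k+\delta_{ij}}.
\end{equation}

On a homogeneous element, $\xi_iT_{w_i}=T_{\pi_i}\chi_iT_{w_i}$ differs from $T_{\omega_i^\vee}$ by a factor in $\CC^\times$. By \eqref{beck}, it sends $E_{j,k}$ and $F_{j,k}$ to complex multiples of the right hand sides of \eqref{AdL}. These multiples can be read off modulo $\hbar$. There, by the definition of $\xi_i$, the automorphism $\xi_iT_{w_i}$ is conjugation by $\Pi_iA_{w_i}^+=z^{-\omega_i^\vee}$, which sends $e_jz^k$ to $e_jz^{k-\delta_{ij}}$ and $f_jz^k$ to $f_jz^{k+\delta_{ij}}$. So all the multiples are $1$, and (L1) holds on a set of topological generators.
\end{proof}

\subsection{The determinant of $\Lambda$}

\begin{lemma}\label{det}
On every finite module $V$ we have $\det\Lambda=\det A^+_{w_i}$. In particular, $\Lambda$ satisfies \textup{(L3)}.
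\end{lemma}
\begin{proof}
The simple Lie algebra $\g\subset\Yh$ acts on $V$. So there is a scalar $c\in\CC[[\hbar]]$ such that
$$\tr x=0,\qquad \tr(xy)=c\,\pr{x}{y}\qquad(x,y\in\g).$$
In particular, $\tr t_j^2=2cd_j$ for $1\le j\le n$, and $\tr\cH_j^2=2c/d_j$ for $0\le j\le n$.

The arguments of the three $q$-exponentials in \eqref{S} have nonzero weight, so these exponentials are unipotent. Also $\det(-1)^{\cH_j}=(-1)^{\tr\cH_j}=1$. Therefore
$$\det A_j^+=\det q_j^{\cH_j(\cH_j+1)/2}=\exp\Big(\frac{\hbar d_j}{4}\tr\cH_j^2\Big)=e^{\hbar c/2}\qquad(0\le j\le n).$$
This does not depend on $j$. By \eqref{length}, $\det A_{w_i}^+=e^{\hbar cl/2}=e^{\hbar c\pr{\rho}{\omega_i^\vee}}$.

On the other hand, $T_{j,1}$ is a commutator by \eqref{Y1}, so its trace is zero. By \eqref{tau} and \eqref{dual},
$$\tr\tfrac12\tau(\omega_i^\vee)=\frac\hbar2\sum_j\pr{\omega_j^\vee}{\omega_i^\vee}\tr t_j^2=\hbar c\sum_jd_j\pr{\omega_j^\vee}{\omega_i^\vee}=\hbar c\,\pr{\rho}{\omega_i^\vee}.$$
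Hence $\det\Lambda=e^{\hbar c\pr{\rho}{\omega_i^\vee}}$ as well.
\end{proof}

\subsection{The operator $L_i$}

\begin{proposition}\label{L}
The element $\Lambda$ is the only element of $\Uh$ satisfying \textup{(L1)--(L3)}; that is, \eqref{exact} holds. On a finite module whose endomorphisms are scalars, the action of $\Lambda$ is the only operator satisfying these conditions.
\end{proposition}
\begin{proof}
By Lemmas \ref{conj} and \ref{det}, $\Lambda$ satisfies the conditions. Let $L$ be another solution, in either setting. By (L1), $Z=\Lambda^{-1}L$ commutes with $U$. Hence $Z\in\CC[[\hbar]]$: in the first setting because this is the center of $\Yh$, and in the second by assumption. By (L2), $Z\equiv1$ modulo $\hbar$. Apply (L3) to the trivial module in the first setting, and to the given module in the second. It shows that a positive power of $Z$ is independent of $\hbar$. So $Z=1$.
\end{proof}

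\subsection{The degeneration of $\mathbb{B}_i$}

\begin{lemma}\label{B}
For every $\nu\in\h^*$, the operator $\mathbb{B}_i(\lambda/\hbar+\nu)$ lies in $\Uh$, and
$$\mathbb{B}_i(\lambda/\hbar+\nu)\equiv1+\hbar\sum_{\alpha\in\mathbf{R}_+}\frac{\pr{\alpha}{\omega_i^\vee}}{e^{-\pr{\lambda}{\alpha}}-1}\,x_\alpha^-x_\alpha^+\pmod{\Yh_{\ge2}}.$$
\end{lemma}
\begin{proof}
Let $\beta=\alpha+r\delta\in N_i$, and substitute $\lambda/\hbar+\nu$ for $\lambda$ in \eqref{b}. Then $q_\alpha^{2m}=e^{\hbar d_\alpha m}\equiv e^{-\pr{\lambda}{\alpha}}$ modulo $\hbar$, so
$$\frac{q_\alpha^{-m-2}}{[m-h_\alpha-s+1]_{q_\alpha}}=\frac{q_\alpha^{-2}\,(q_\alpha-q_\alpha^{-1})}{q_\alpha^{2m-h_\alpha-s+1}-q_\alpha^{h_\alpha+s-1}}=\frac{\hbar\,d_\alpha}{e^{-\pr{\lambda}{\alpha}}-1}+O(\hbar^2).$$
The $k$-th term of \eqref{b} is thus divisible by $\hbar^k$. The series converges, and only $k=0,1$ contribute modulo $\Yh_{\ge2}$.

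Modulo $\hbar$, the $T_j$ are Lie algebra automorphisms. So $\cE_\beta\equiv ez^r$ and $\cF_\beta\equiv fz^{-r}$ for some $e\in\g_\alpha$ and $f\in\g_{-\alpha}$ with $[e,f]=h_\alpha$. It follows that $d_\alpha\cF_\beta\cE_\beta\equiv d_\alpha fe=x_\alpha^-x_\alpha^+$ modulo $\Yh_{\ge1}$, and
$$b_\beta(\lambda/\hbar+\nu)\equiv1+\frac{\hbar\,x_\alpha^-x_\alpha^+}{e^{-\pr{\lambda}{\alpha}}-1}\pmod{\Yh_{\ge2}}.$$
Now multiply over $\beta\in N_i$. By \eqref{inv}, each $\alpha\in\mathbf{R}_+$ occurs $\pr{\alpha}{\omega_i^\vee}$ times.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Write the right hand side of the theorem as $1+\Gamma(\mu)$. The element $\Gamma(\mu)$ has degree one and is linear in $\mu$. By Proposition \ref{L} and Lemma \ref{B}, for every $i$ and every $\nu\in\h^*$,
$$\cA_i(\lambda/\hbar+\nu)=\exp\big(\tfrac12\tau(\omega_i^\vee)\big)\,\mathbb{B}_i(\lambda/\hbar+\nu)\equiv1+\Gamma(\omega_i^\vee)\pmod{\Yh_{\ge2}}.$$
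By \eqref{Amu}, $\cA^\mu(\lambda/\hbar)$ is a product of factors $\cA_i(\lambda/\hbar+\nu)^{\pm1}$, and the corresponding coweights $\pm\omega_i^\vee$ add up to $\mu$. Modulo $\Yh_{\ge2}$, the terms of degree one in such a product add. Hence $\cA^\mu(\lambda/\hbar)\equiv1+\Gamma(\mu)$. \qed

\end{document}
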